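\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][proof]{\par\noindent{\sc #1.} }{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\conc}{{}^\frown}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{$\lambda$-Separable Whitehead Groups,\\ with and without Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every $\lambda$-free non-free group of cardinality $\lambda$ is a quotient, with free kernel, of $2^\lambda$ different $\lambda$-separable groups of cardinality $\lambda$. If the given group is Whitehead, so are all of these. A single non-free Whitehead group of cardinality $<\aleph_\omega$ yields such Whitehead groups in every larger cardinality $\lambda$ in which $\lambda$-free does not imply free. Finally, it is consistent that a non-free Whitehead group exists while no ladder system, on any cardinal, has 2-uniformization.
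\end{abstract}

\section{Introduction}

All groups in this paper are abelian, and $\lambda$ is an uncountable cardinal. A group $G$ is \emph{Whitehead} if $\Ext(G,\Z)=0$, and \emph{$\lambda$-free} if its subgroups of cardinality $<\lambda$ are free. A $\lambda$-free group $G$ is \emph{strongly $\lambda$-free} if each subset of size $<\lambda$ lies in a subgroup $H$ of size $<\lambda$ with $G/H$ $\lambda$-free. It is \emph{$\lambda$-separable} if $H$ can be taken to be a direct summand. We are concerned with two statements about $\lambda$:
\begin{itemize}
\item[(F)] some $\lambda$-free group of cardinality $\lambda$ is not free;
\item[(A)] some $\lambda$-free Whitehead group of cardinality $\lambda$ is not free.
\end{itemize}
(For background see \cite{EM}; our references are to the first edition.)

A witness to (F) can be taken strongly $\lambda$-free \cite{Sh85,MkS}, and even $\lambda$-separable \cite{Sh96}. The main theorem of Eklof and Shelah \cite{ES} is that (A) implies
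\begin{quote}
(A+) there are $2^\lambda$ non-isomorphic strongly $\lambda$-free Whitehead groups of cardinality $\lambda$.
\end{quote}
These results are proved by translating the group into a combinatorial object, a $\lambda$-system. For $\lambda=\aleph_1$ more is known. There (A) is equivalent to the existence of a ladder system with 2-uniformization \cite{Sh80,ES}, and this gives $\aleph_1$-separable examples. (See \cite[\S XII.3]{EM} and \cite{EMS}. For later work see \cite{PS} on $\aleph_1$, and \cite{Sh11} on the least $\lambda$ satisfying (A).)

We strengthen the conclusion of the Eklof--Shelah theorem to
\begin{quote}
(A++) there are $2^\lambda$ non-free $\lambda$-separable Whitehead groups of cardinality $\lambda$, none of which embeds in another.
\end{quote}
We also derive it from a hypothesis in which the Whitehead group need not be $\lambda$-free:
\begin{quote}
(A$-$) statement (F) holds, and there is a non-free Whitehead group of cardinality less than both $\lambda$ and $\aleph_\omega$.
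\end{quote}

\begin{theorem}\label{main}
Each of (A) and (A$-$) implies (A++). In particular, if there is a non-free Whitehead group of cardinality $\aleph_n$, then (F), (A) and (A++) are equivalent for every $\lambda\ge\aleph_n$.
\end{theorem}

For example, (F) holds for every regular uncountable $\lambda<\aleph_{\omega^2}$ \cite{MS}, so one non-free Whitehead group of cardinality $\aleph_1$ gives (A++) for all these $\lambda$. One would like to know whether (A) is always equivalent to (F) together with the existence of a non-free Whitehead group of cardinality $\le\lambda$. Theorem \ref{main} proves this unless the least cardinality of a non-free Whitehead group lies strictly between $\aleph_\omega$ and $\lambda$. We leave that case open.

The proof has two steps. The implication from (A) to (A++) is a special case of a theorem on arbitrary $\lambda$-free groups. (The invariant $\Gamma$ is recalled in Section 2.)

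\begin{theorem}\label{cover}
Let $A$ be a $\lambda$-free non-free group of cardinality $\lambda$. There are $2^\lambda$ non-free $\lambda$-separable groups $G$ of cardinality $\lambda$, none embeddable in another, each of which fits into an exact sequence
$$0\longrightarrow N\longrightarrow G\longrightarrow A\longrightarrow 0$$
with $N$ free. In particular, $\Ext(A,M)=0$ implies $\Ext(G,M)=0$, for every group $M$. If $A$ is strongly $\lambda$-free, then every non-zero class $\le\Gamma(A)$ equals $\Gamma(G)$ for some $\lambda$-separable $G$ of cardinality $\lambda$ in such a sequence.
\end{theorem}

The proof of Theorem \ref{cover} uses no $\lambda$-systems, so it also gives a direct proof of the results on (F) quoted above. In the second step we show that (A$-$) implies (A), using the combinatorial equivalent of (A) found in \cite{ES}, the existence of a \emph{Whitehead $\lambda$-system}.

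That equivalent is much more involved than 2-uniformization. If one asks only whether there is a non-free Whitehead group of \emph{some} cardinality, one might hope that ladder systems suffice, or at least $\lambda$-systems of bounded height. In the Appendix we refute both hopes.

\begin{theorem}\label{con}
For each integer $n\ge2$ there is a c.c.c.\ extension of $L$ in which:
\begin{enumerate}
\item[(1)] there is a non-free Whitehead group $G$ of cardinality $\aleph_n$, which even satisfies $\Ext(G,\Z^{(\omega)})=0$;
\item[(2)] no ladder system on a stationary subset of any regular uncountable cardinal has 2-uniformization;
\item[(3)] for no $\lambda$ is there a Whitehead $\lambda$-system of height $<n$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

By Singular Compactness \cite{Sh75}, (F) implies that $\lambda$ is regular. Let $\lambda$ be regular and let $A$ be $\lambda$-free of cardinality $\lambda$. A \emph{filtration} of $A$ is a continuous chain $(A_\alpha)_{\alpha<\lambda}$ of subgroups of size $<\lambda$, with $A_0=0$ and union $A$. The class $\Gamma(A)$ of the set
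$$\{\alpha<\lambda : A/A_\alpha\text{ is not $\lambda$-free}\}$$
modulo non-stationary sets does not depend on the filtration, and it is zero exactly when $A$ is free. There is always an \emph{adapted} filtration: one consisting of pure subgroups, with $A_{\alpha+1}/A_\alpha$ non-free for every $\alpha$ in the displayed set. If $A$ is strongly $\lambda$-free, we can also make every $A/A_{\alpha+1}$ $\lambda$-free. (See \cite[\S IV.1]{EM}.)

Call a homomorphism \emph{thin} if its kernel is free. It need not be onto.

\begin{lemma}\label{thin}
A composite of thin maps is thin. If $g\colon G\to A$ is thin, then each of the properties ``free'', ``$\lambda$-free'' and ``$\Ext(-,M)=0$'' passes from $A$ to $G$.
\end{lemma}

\begin{proof}
Each of these properties holds for free groups and is preserved by subgroups and by extensions. This gives the second assertion. For the first, note that $g$ restricts to a thin map $\ker(g'g)\to\ker g'$.
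\end{proof}

The rest of this section is not needed for Theorem \ref{cover}.

\begin{definition}\rm
(1) A \emph{$\lambda$-set} is a subtree $S$ of ${}^{<\omega}\lambda$ with an infinite regular cardinal $\lambda_\eta$ attached to each node, subject to the following. We have $\lambda_\emptyset=\lambda$, and the set $S_f$ of final nodes is $\{\eta:\lambda_\eta=\aleph_0\}$. For non-final $\eta$, the set $E_\eta=\{\beta:\eta\conc\beta\in S\}$ is a stationary subset of $\lambda_\eta$, and $\lambda_{\eta\conc\beta}<\lambda_\eta$ for $\beta\in E_\eta$. The \emph{height} is $h$ if all final nodes have length $h$.

(2) A \emph{$\lambda$-system} has in addition sets $B_\eta$, with $B_\emptyset=\emptyset$, such that $\lambda_{\eta\conc\beta}\le|B_{\eta\conc\beta}|<\lambda_\eta$ and each $(B_{\eta\conc\beta})_{\beta\in E_\eta}$ is an increasing chain, continuous at those $\beta\in E_\eta$ which are limit points of $E_\eta$.

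(3) An indexed family $(s_\zeta)_{\zeta\in S_f}$ of countable sets is \emph{based on} the system if $s_\zeta\subseteq\bigcup_kB_{\zeta\rest k}$. An indexed family of sets is \emph{$\lambda$-free} if every subfamily of size $<\lambda$ has a transversal, that is, a one-one choice function.
\end{definition}

\begin{theorem}[{\cite{Sh85}; see \cite[\S VII.3]{EM}, \cite[\S2]{ES}}]\label{facts}
\mbox{}
\begin{enumerate}
\item[(1)] Any function from the final nodes of a $\lambda$-set to a countable set is constant on the final nodes of some sub-$\lambda$-set.
\item[(2)] No family based on a $\lambda$-system has a transversal.
\item[(3)] (F) holds if and only if some $\lambda$-free family is based on a $\lambda$-system.
\end{enumerate}
\end{theorem}

We refer to passing to a sub-$\lambda$-set as \emph{pruning}.

\begin{definition}\rm
Consider a $\lambda$-system of height $h$ together with an integer $r\ge0$ and, for each $\zeta\in S_f$, functions $\varphi^k_\zeta\colon\omega\to B_{\zeta\rest k}$ ($1\le k\le h$), primes $q_{\zeta,m}$ and integers $d^i_{\zeta,m}$ ($m<\omega$, $i<r$). We call this a \emph{solvable system} if for all functions $c_\zeta\colon\omega\to\Z$ there are an integer-valued function $f$ and integers $a_{\zeta,j}$ such that, for all $\zeta$ and $m$,
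\begin{equation}\label{eq}
c_\zeta(m)=q_{\zeta,m}a_{\zeta,m+r+1}-a_{\zeta,m+r}-\sum_{i<r}d^i_{\zeta,m}a_{\zeta,i}-\sum_{k=1}^hf(\varphi^k_\zeta(m)).
\end{equation}
It is a \emph{Whitehead $\lambda$-system} if moreover the $\varphi^k_\zeta$ are one-one and the sets $\bigcup_k\operatorname{rge}(\varphi^k_\zeta)$ form a $\lambda$-free family.
\end{definition}

Both notions are preserved by pruning.

\begin{theorem}[{\cite[Theorems 9--11]{ES}}]\label{ES}
For regular $\lambda$, (A) holds if and only if there is a Whitehead $\lambda$-system.
\end{theorem}

\section{(A) implies (A++)}

As in the classical constructions of almost free groups \cite[Chap.\ VII]{EM}, we attach non-free groups to a free group along ladders. As in \cite{Sh96}, the projections come from a recursion through smaller cardinals. The difference is that we maintain a thin map to $A$ throughout, and this map takes care of both $\lambda$-freeness and $\Ext$.

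\begin{definition}\rm
A \emph{presentation} of $H$ is a pair $(P,K)$ with $P$ free and $P/K\cong H$. For an infinite regular $\kappa$, it is \emph{$\kappa$-split} if we can write $K=\bigoplus_{i<\kappa}K_i$ so that, for every $j<\kappa$, the projection of $K$ onto $K_{<j}=\bigoplus_{i<j}K_i$ extends to a homomorphism $P\to K_{<j}$.
\end{definition}

\begin{lemma}\label{omega}
Every non-zero torsion-free group $H$ has an $\aleph_0$-split presentation with $|P|=|H|$.
\end{lemma}

\begin{proof}
Embed $H$ in a rational vector space with basis $Y$. The groups $H_m=H\cap\frac1{m!}\langle Y\rangle$ are free and form a chain with union $H$. Let $P$ be their external direct sum, with injections $\iota_m$. The kernel of the sum map $P\to H$ is the direct sum of the groups $K_m=\{\iota_mx-\iota_{m+1}x:x\in H_m\}$. For each $j$ we have $P=K_{<j}\oplus\bigoplus_{m\ge j}\iota_mH_m$, and the second summand contains $K_m$ for all $m\ge j$.
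\end{proof}

Let $A$ be $\lambda$-free of regular cardinality $\lambda$. By \emph{data over $A$} we mean a filtration $(A_\alpha)$, a stationary set $E\subseteq\lambda$ of limit ordinals and, for each $\delta\in E$:
\begin{itemize}
\item a presentation $(P_\delta,K_\delta)$ of a non-free group $H_\delta$, with $|P_\delta|<\lambda$;
\item a homomorphism $p_\delta\colon P_\delta\to A_{\delta+1}$ with $p_\delta(K_\delta)\subseteq A_\delta$, which induces a thin map $H_\delta\to A_{\delta+1}/A_\delta$.
\end{itemize}
Let $F_\beta$ be a copy of the free group $A_{\beta+1}$. Put $F=\bigoplus_{\beta<\lambda}F_\beta$ and $F_{<\alpha}=\bigoplus_{\beta<\alpha}F_\beta$, and let $f\colon F\to A$ be the sum map. Thus $f(F_{<\alpha})=A_\alpha$. Since $K_\delta$ is free, there are \emph{liftings}, that is, homomorphisms $\theta_\delta\colon K_\delta\to F_{<\delta}$ with $f\theta_\delta=p_\delta\rest K_\delta$. Given liftings, put
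$$P=F\oplus\bigoplus_{\delta\in E}P_\delta,\qquad R_\delta=\{w-\theta_\delta w:w\in K_\delta\},\qquad R=\bigoplus_{\delta\in E}R_\delta .$$
Let $G=P/R$. The maps $f$ and $p_\delta$ induce an epimorphism $g\colon G\to A$.

\begin{lemma}\label{glue}
\mbox{}
\begin{enumerate}
\item[(1)] For any liftings, $g$ is thin, and $G$ is a $\lambda$-free non-free group of cardinality $\lambda$.
\item[(2)] If all $(P_\delta,K_\delta)$ are $\kappa$-split for the same $\kappa$, then $(P,R)$ is $\kappa$-split, for any liftings.
\item[(3)] If each $(P_\delta,K_\delta)$ is $\cf(\delta)$-split, then the liftings can be chosen so that $G$ is $\lambda$-separable, $\Gamma(G)$ is the class of $E$, and $(P,R)$ is $\lambda$-split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\alpha\notin E$ let $P_\alpha=R_\alpha=H_\alpha=0$. Put $P_{<\alpha}=F_{<\alpha}\oplus\bigoplus_{\delta<\alpha}P_\delta$ and $R_{<\alpha}=\bigoplus_{\delta<\alpha}R_\delta$. Looking at the components in the $P_\delta$, we see that $R\cap P_{<\alpha}=R_{<\alpha}$. So the groups $G_\alpha=P_{<\alpha}/R_{<\alpha}$ form a continuous chain of subgroups of size $<\lambda$ with union $G$, and
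$$g(G_\alpha)=A_\alpha,\qquad G_{\alpha+1}/G_\alpha\cong F_\alpha\oplus H_\alpha .$$
Let $U_\alpha$ be the kernel of the induced map $F_\alpha\oplus H_\alpha\to A_{\alpha+1}/A_\alpha$. The group $U_\alpha\cap H_\alpha$ is free by hypothesis, and $U_\alpha/(U_\alpha\cap H_\alpha)$ embeds in $F_\alpha$. Hence $U_\alpha$ is free. If $N=\ker g$, then $(N\cap G_{\alpha+1})/(N\cap G_\alpha)$ embeds in $U_\alpha$ for every $\alpha$, so $N$ is free. By Lemma \ref{thin}, $G$ is $\lambda$-free. It is not free, since $H_\delta$ embeds in $G/G_\delta$ for all $\delta\in E$.

(2) Let $K_\delta=\bigoplus_{i<\kappa}K_{\delta,i}$ be the given decompositions. Take as the $i$th summand of $R$ the group $\bigoplus_\delta\{w-\theta_\delta w:w\in K_{\delta,i}\}$. Given $j$, let $r_\delta\colon P_\delta\to K_{\delta,<j}$ extend the projection. The map which is $0$ on $F$ and $r_\delta-\theta_\delta r_\delta$ on $P_\delta$ is the required extension.

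(3) For $\delta\in E$ fix an increasing sequence $(\delta_i)_{i<\cf\delta}$ cofinal in $\delta$. Since $f$ maps $\bigoplus_{\delta_i\le\beta<\delta}F_\beta$ onto $A_\delta$, we can choose $\theta_\delta$ so that it maps $K_{\delta,i}$ into this sum, for each $i$.

Fix $\alpha\notin E$, and let $\pi\colon F\to F_{<\alpha}$ be the projection. For $\delta\in E$ above $\alpha$, choose $j$ with $\delta_j\ge\alpha$ and an extension $r_\delta\colon P_\delta\to K_{\delta,<j}$ of the projection. As $\pi\theta_\delta$ vanishes on $K_{\delta,i}$ for $i\ge j$, we have $\pi\theta_\delta r_\delta=\pi\theta_\delta$ on $K_\delta$. Define a retraction $\rho\colon P\to P_{<\alpha}$ to be $\pi$ on $F$, the identity on $P_\delta$ for $\delta<\alpha$, and $\pi\theta_\delta r_\delta$ on $P_\delta$ for $\delta>\alpha$. Then $\rho$ fixes $R_{<\alpha}$ and kills $R_\delta$ for $\delta>\alpha$. So it induces a retraction of $G$ onto $G_\alpha$.

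Since $E$ contains no successor ordinal, $G$ is $\lambda$-separable. Also, for $\alpha\notin E$ the group $G/G_\alpha$ embeds in $G$ and so is $\lambda$-free. Thus $\Gamma(G)$ is the class of $E$.

Finally, $G_\alpha$ is free, so there is a retraction $P_{<\alpha}\to R_{<\alpha}$. Its composite with $\rho$ extends the projection $R\to R_{<\alpha}$. For $\alpha\in E$, use the extension obtained for $\alpha+1$ and project further. Hence $(P,R)$ is $\lambda$-split.
\end{proof}

It remains to find data as in (3). We do so by a simultaneous induction with a dichotomy.

\begin{lemma}\label{ind}
The following hold for every infinite cardinal $\nu$.

(I) Let $\nu>\aleph_0$ and let $A$ be $\nu$-free, non-free and of cardinality $\nu$. Then there are a group $A'$ of cardinality $\nu$, a thin epimorphism $A'\to A$, and data over $A'$ in which each $(P_\delta,K_\delta)$ is $\cf(\delta)$-split. If $A$ is strongly $\nu$-free, we can take $A'=A$ and $E$ in the class $\Gamma(A)$.

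(II) Let $\kappa$ be an infinite regular cardinal, and let $(M_i)_{i<\kappa}$ be an increasing chain of subgroups of a group $B$, with union $M$. Suppose that $C=B/M$ is torsion-free, non-free and of cardinality $\nu$. Then there are a presentation $(P,K)$ of a non-free group, with $|P|\le\nu$, and a homomorphism $p\colon P\to B$ with $p(K)\subseteq M$ which induces a thin map $P/K\to C$, such that one of the following holds:
\begin{enumerate}
\item[(a)] $(P,K)$ is $\kappa$-split;
\item[(b)] $p(K)\subseteq M_i$ for some $i<\kappa$.
\end{enumerate}
If $\kappa=\aleph_0$, we can obtain (a).
\end{lemma}

\begin{proof}
Assume both statements for all infinite cardinals below $\nu$.

(I) Take an adapted filtration of $A$, and let $E$ be the set of limit $\delta$ with $A_{\delta+1}/A_\delta$ non-free. For $\delta\in E$ apply (II) with $\kappa=\cf\delta$, $B=A_{\delta+1}$ and $M_i=A_{\delta_i+1}$, where the $\delta_i$ increase to $\delta$. Choose alternative (a) whenever possible. This gives data over $A$. If (a) holds for stationarily many $\delta$, we restrict to these and take $A'=A$.

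If $A$ is strongly $\nu$-free, use a filtration in which every $A/A_{\gamma+1}$ is $\nu$-free. Then (b) never occurs. Indeed, if $p_\delta(K_\delta)\subseteq A_{\gamma+1}$ with $\gamma<\delta$, then $p_\delta$ induces a map from $H_\delta$ to the free group $A_{\delta+1}/A_{\gamma+1}$. Its kernel lies in the kernel of $H_\delta\to A_{\delta+1}/A_\delta$, so it is thin, and $H_\delta$ would be free. So in this case (a) holds on all of $E$.

In the remaining case, Fodor's Lemma gives an ordinal $\gamma$ and a stationary $E_0\subseteq E$, above $\gamma$, such that $p_\delta(K_\delta)\subseteq A_{\gamma+1}$ for $\delta\in E_0$. Restrict the data to $E_0$, choose liftings with values in $F_\gamma$, and let $A'$ be the resulting group. By Lemma \ref{glue}(1), it is $\nu$-free and maps thinly onto $A$. Moreover
$$A'/F_\gamma\cong\bigoplus_{\beta\ne\gamma}F_\beta\oplus\bigoplus_{\delta\in E_0}H_\delta .$$
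If $F_\gamma\le U\le A'$ and $|U|<\nu$, then $U/F_\gamma$ lies in the sum of fewer than $\nu$ of these summands. So some $H_\delta$ embeds in $A'/U$, and $A'/U$ is not $\nu$-free. Now repeat the first paragraph with $A'$ in place of $A$. The new set $E$ contains all sufficiently large ordinals of cofinality $\omega$, and at these (a) holds.

(II) If $\kappa=\aleph_0$, take the presentation of $C$ from Lemma \ref{omega} and lift $P\to C$ to $B$. Suppose $\kappa>\aleph_0$. If $\nu<\kappa$, any presentation of $C$ with $|P|=\nu$, lifted to $B$, satisfies (b). If $C$ has a non-free subgroup of cardinality $<\nu$, apply the inductive hypothesis to its preimage in $B$. So we may assume that $\nu\ge\kappa$ and $C$ is $\nu$-free; then $\nu$ is regular. If $\nu=\kappa$, then (I) and Lemma \ref{glue} give a $\kappa$-split presentation of a non-free group with a thin map to $C$. Lifting to $B$, we obtain (a).

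Suppose finally that $\nu>\kappa$. Take an adapted filtration $(C_\alpha)$ of $C$, and let $E$ be the set of limit $\delta$ with $C_{\delta+1}/C_\delta$ non-free. Form $f\colon F\to C$ as before, and lift it to $s\colon F\to B$. Let $B_\alpha$ be the preimage of $C_\alpha$. Then
$$B_\delta=M+s(F_{<\delta})=\bigcup_{i<\kappa}\bigl(M_i+s(F_{<\delta})\bigr).$$
For $\delta\in E$ apply the inductive hypothesis (II) to this chain inside $B_{\delta+1}$, obtaining $(P_\delta,K_\delta)$ and $\tilde p_\delta\colon P_\delta\to B_{\delta+1}$. Since $\kappa<\nu$, we can shrink $E$ to a stationary set on which either (a) always holds, or (b) always holds with the same $i$. Put $M'=M$ in the first case and $M'=M_i$ in the second.

Now $K_\delta$ is free and $\tilde p_\delta(K_\delta)\subseteq M'+s(F_{<\delta})$. So there is $\theta_\delta\colon K_\delta\to F_{<\delta}$ with $(\tilde p_\delta-s\theta_\delta)(K_\delta)\subseteq M'$. Reducing the $\tilde p_\delta$ modulo $M$, we get data over $C$ for which the $\theta_\delta$ are liftings. Form $(P,R)$, and let $p\colon P\to B$ be $s$ on $F$ and $\tilde p_\delta$ on $P_\delta$. Then $p(R)\subseteq M'$. By Lemma \ref{glue}(1), $P/R$ is non-free and the induced map to $C$ is thin. In the first case (a) holds by Lemma \ref{glue}(2), and in the second case (b) holds.
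\end{proof}

\begin{proof}[proof of theorem \ref{cover}]
Take $A'$ and data over it as in Lemma \ref{ind}(I). For any stationary $E'\subseteq E$, restrict the data to $E'$ and apply Lemma \ref{glue}(3). We get a non-free $\lambda$-separable group $G(E')$ of cardinality $\lambda$, whose $\Gamma$-invariant is the class of $E'$, and a thin epimorphism $G(E')\to A'\to A$. This proves the assertion about strongly $\lambda$-free $A$. The assertion about $\Ext$ is Lemma \ref{thin}.

If $G\le G'$ are $\lambda$-free of cardinality $\lambda$, then $G\cap G'_\alpha=G_\alpha$ for a club of $\alpha$, so $\Gamma(G)\le\Gamma(G')$. As in \cite{ES}, split $E$ into disjoint stationary sets $X_\sigma$ ($\sigma<\lambda$). The groups $G(\bigcup_{\sigma\in W}X_\sigma)$, for $W$ in a family of $2^\lambda$ pairwise incomparable subsets of $\lambda$, are as required.
\end{proof}

Taking $M=\Z$, we see that (A) implies (A++).

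\section{(A$-$) implies (A)}

We shall cut off the lower levels of a $\lambda$-system and graft a Whitehead system in their place. The following lemma lets us keep $\lambda$-freeness. It is a form of the stepping-up argument of Milner and Shelah \cite{MiS}.

For $j\ge1$ let $I_j$ be the interval of ordinals $[\omega_{j-1},\omega_j)$, and for $\alpha\in I_j$ fix a bijection $e_\alpha\colon\omega_{j-1}\to\alpha$. Let $Z_n=I_n\times\dots\times I_1$. For $z=(z_n,\dots,z_1)\in Z_n$ define countable sets
$$u^0_z=\omega,\qquad u^j_z=e_{z_j}[u^{j-1}_z]\subseteq z_j\qquad(1\le j\le n).$$
Let $r^j_z$ be the set of pairs $(j,z')$, where $z'$ results from $z$ on replacing $z_j$ by an element of $u^j_z$. Put $r_z=\bigcup_{j=1}^nr^j_z$.

\begin{lemma}\label{step}
For every $\xi<\omega_n$, the family $(r_z: z\in Z_n,\ \xi\notin u^n_z)$ has a transversal.
\end{lemma}

\begin{proof}
For $n=0$ the family is empty. Let $n>0$, and for $\xi'<\omega_{n-1}$ let $T_{\xi'}$ be a transversal given by the inductive hypothesis. Define $b$ on $I_n$ by mapping $\{\alpha\in I_n:\alpha\le\xi\}$ one-one into $\omega_{n-1}$ and putting $b(\alpha)=\xi$ for $\alpha>\xi$. Thus $b(\alpha)<\alpha$ always.

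Consider $z=(\alpha,y)$ with $y\in Z_{n-1}$ and $\xi\notin u^n_z$. If $b(\alpha)\in u^n_z$, then $\alpha\le\xi$, and we choose the element $(n,(b(\alpha),y))$ of $r^n_z$. Otherwise $\xi'=e_\alpha^{-1}(b(\alpha))$ is not in $u^{n-1}_y$. In that case, if $T_{\xi'}(y)=(j,y')$, we choose $(j,(\alpha,y'))\in r^j_z$. Choices of the first kind are distinct because $b$ is one-one up to $\xi$. Those of the second kind are distinct because $\xi'$ depends only on $\alpha$. The two kinds differ in their first entry.
\end{proof}

\begin{theorem}\label{up}
(A$-$) implies that there is a Whitehead $\lambda$-system.
\end{theorem}

\begin{proof}
\emph{The lower part.} Let $\aleph_n<\lambda$ be the least cardinality of a non-free Whitehead group. Countable Whitehead groups are free, so $n\ge1$. Subgroups of Whitehead groups are Whitehead, so (A) holds for $\aleph_n$. By Theorem \ref{ES} there is a Whitehead $\aleph_n$-system $W$. After pruning, there is $J\subseteq\{1,\dots,n\}$ such that on every branch of $W$ the uncountable cardinals that occur are the $\aleph_j$ with $j\in J$, and the ordinal chosen at the node with cardinal $\aleph_j$ lies in $I_j$. So a final node of $W$ is a tuple $w=(w_j)_{j\in J}$. Write $\psi^j_w$ for the function that $W$ attaches to $w$ at the level where $w_j$ is chosen. Let
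$$Z=\{z\in Z_n: z\rest J\text{ is a final node of }W\}.$$

\emph{The upper part.} By Theorem \ref{facts}(3) there is a $\lambda$-free family $(s_\zeta)$ based on a $\lambda$-system $(S,\lambda_\eta,B_\eta)$. Call $\eta$ a \emph{cut node} if it is minimal with $\lambda_\eta\le\aleph_n$. After pruning, all cut nodes have the same length $\ell\ge1$. For a cut node $\eta$ put
$$t_\eta=\bigcup\{s_\zeta:\eta\subseteq\zeta\in S_f\}\cap\bigcup_{k\le\ell}B_{\eta\rest k}.$$
At most $\aleph_n$ final nodes extend $\eta$, so $|t_\eta|\le\aleph_n$.

We claim that the family $(t_\eta)$ is $\lambda$-free. Given fewer than $\lambda$ cut nodes, take a transversal $T$ for the sets $s_\zeta$ with $\zeta$ extending one of them. For each of these cut nodes $\eta$ there is $\zeta\supseteq\eta$ with $T(\zeta)\in t_\eta$. This is clear if $\eta$ is final. If $\eta$ is not final, the sets $s_\zeta\setminus t_\eta$ ($\zeta\supseteq\eta$) are based on the $\lambda_\eta$-system above $\eta$, so they have no transversal, by Theorem \ref{facts}(2). Choosing one such $T(\zeta)$ for each $\eta$ proves the claim. In particular $t_\eta\neq\emptyset$, and we fix a surjection $\tau_\eta\colon\omega_n\to t_\eta$.

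\emph{The new system.} Let $S'$ be the tree whose final nodes are the sequences $\eta\conc z$, with $\eta$ a cut node and $z\in Z$. Nodes of length $<\ell$ keep their cardinals, and nodes of length $\ell+n-j$ receive $\aleph_j$. Then $S'$ is a $\lambda$-set of height $\ell+n$, and $z_j$ is chosen at level $k(j)=\ell+n-j+1$. Define countable sets
\begin{align*}
v^k_{\eta,z}&=\{(x,z):x\in\tau_\eta[u^n_z]\cap B_{\eta\rest k}\}&&(1\le k\le\ell),\\
v^{k(j)}_{\eta,z}&=\{\eta\}\times r^j_z&&(1\le j\le n).
\end{align*}
Let $*$ be a new symbol, and list each $v^k_{\eta,z}\cup\{*\}$ in an $\omega$-sequence, repetitions allowed. Put
$$\varphi^k_{\eta\conc z}(m)=\langle k,m,v,y\rangle ,$$
where $v$ is the $m$th term of that list, and
$$y=\begin{cases}\langle\eta,\ (z_i)_{i\notin J},\ \psi^j_{z\rest J}(m)\rangle&\text{if $k=k(j)$ with $j\in J$,}\\ *&\text{otherwise.}\end{cases}$$
These functions are one-one. We take $r$ from $W$, and give $\eta\conc z$ the primes and integers which $W$ gives to $z\rest J$.

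To make $S'$ a $\lambda$-system, let $\rho\conc\beta$ be a node of length $k$. If $k\le\ell$, put
$$B'_{\rho\conc\beta}=\{k\}\times\omega\times\bigl((B_{\rho\conc\beta}\times Z)\cup\{*\}\bigr)\times\{*\}.$$
This set has cardinality $|B_{\rho\conc\beta}|+\aleph_n<\lambda_\rho$. If $k=k(j)$, let $B'_{\rho\conc\beta}$ consist of all tuples $\langle k,m,v,y\rangle$ of the above shape in which:
\begin{itemize}
\item $\eta$ and the coordinates $z_i$ with $i>j$ are those of $\rho$, while the coordinates $z_i$ with $i<j$ are arbitrary in $I_i$;
\item $v=*$, or the ordinal replacing $z_j$ in $v$ is any ordinal below $\beta$;
\item if $j\in J$, the last entry of $y$ is any element of the set which $W$ attaches to the node determined by $\rho\conc\beta$.
\end{itemize}
This set has cardinality $\aleph_{j-1}$. In both cases the sets increase continuously with $\beta$ and contain the ranges of the relevant $\varphi^k$.

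\emph{Freeness.} Given fewer than $\lambda$ final nodes $\eta\conc z$, use the claim to choose $\xi_\eta<\omega_n$, for each $\eta$ that occurs, so that the points $\tau_\eta(\xi_\eta)$ are distinct. If $\xi_\eta\in u^n_z$, assign to $\eta\conc z$ the point $v=(\tau_\eta(\xi_\eta),z)$ and a level $k\le\ell$ with $v\in v^k_{\eta,z}$. To the other nodes above $\eta$, assign the points and levels $k>\ell$ supplied by Lemma \ref{step} for $\xi_\eta$. Distinct nodes receive distinct pairs $(k,v)$. Choosing for each node a value of $\varphi^k_{\eta\conc z}$ with third entry $v$, we obtain a transversal.

\emph{Solvability.} Let functions $c_{\eta\conc z}$ be given. Fix $\eta$ and a tuple $o=(z_i)_{i\notin J}$. The final nodes with these entries correspond bijectively to those of $W$. Solve the equations of $W$ for the corresponding functions $c$, obtaining a function $f_{\eta,o}$ and integers $a_{\eta\conc z,j}$. Define $f(\langle k,m,v,y\rangle)$ to be $f_{\eta,o}(x)$ if $y=\langle\eta,o,x\rangle$, and $0$ if $y=*$. Then equation (\ref{eq}) for $\eta\conc z$ is exactly the equation of $W$ for $z\rest J$, which we have solved.
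\end{proof}

By Theorems \ref{up} and \ref{ES}, (A$-$) implies (A). For the last assertion of Theorem \ref{main}, note that (A++) implies (A) and (A) implies (F). If (F) holds and there is a non-free Whitehead group of cardinality $\aleph_n\le\lambda$, then either (A$-$) holds, or $\lambda$ is the least cardinality of such a group and (A) holds. This completes the proof of Theorem \ref{main}.

\section{Appendix: Non-free Whitehead does not imply 2-uniformization}

Let $E$ be a stationary set of limit ordinals in a regular $\lambda$. A \emph{ladder system} on $E$ consists of increasing cofinal maps $\eta_\delta\colon\cf\delta\to\delta$ ($\delta\in E$). It has \emph{2-uniformization} if for all $c_\delta\colon\cf\delta\to2$ there is $H\colon\lambda\to2$ such that, for each $\delta$, $H(\eta_\delta(i))=c_\delta(i)$ for all sufficiently large $i<\cf\delta$.

We prove Theorem \ref{con}. The group is built on a product of ladder systems, as in \cite{Sh07}. The forcing is a variant of the usual one for uniformization (cf.\ \cite{DS}), and the use of a generic colouring to defeat uniformization goes back to \cite{Sh80}. The point here is that $n$ ladders share the work of uniformizing. As a result, fewer than $2^n$ similar conditions are compatible whatever the colouring is, while a system of height $h$ can be refuted with only $2^h$ conditions.

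Work in $L$, and fix $n\ge2$ and $M=\Z^{(\omega)}$. For each $\alpha<\omega_n$ of cofinality $\omega$ fix an increasing cofinal map $\sigma_\alpha\colon\omega\to\alpha$. Let $Y$ be the set of tuples $z=(z_1,\dots,z_n)$ with $z_k<\omega_k$ and $\cf z_k=\omega$. Let $x^k_{z,m}$ be the pair consisting of $k$ and the tuple obtained from $z$ on replacing $z_k$ by $\sigma_{z_k}\rest m$. We call it a point of \emph{type} $k$ and \emph{level} $m$, and let $X$ be the set of all points. We shall force:
\begin{quote}
(U) for every $c\colon Y\times\omega\to M$ there is $f\colon X\to M$ such that, for each $z\in Y$, the following holds for all but finitely many $m$:
\end{quote}
\begin{equation}\label{sum}
\sum_{k=1}^nf(x^k_{z,m})=c(z,m).
\end{equation}

\begin{lemma}\label{group}
(U) implies that there is a non-free group $G$ of cardinality $\aleph_n$ with $\Ext(G,M)=0$.
\end{lemma}

\begin{proof}
Let $P$ be free on $X$ and further generators $y_{z,m}$. Let $K$ be the subgroup generated by the independent elements
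$$w_{z,m}=2y_{z,m+1}-y_{z,m}+\sum_kx^k_{z,m},$$
and put $G=P/K$. Given $\psi\colon K\to M$, apply (U) to $c(z,m)=\psi(w_{z,m})$. Map $X$ by $f$, send $y_{z,m}$ to $0$ for all $m$ beyond the last failure of (\ref{sum}), and define the images of the other $y_{z,m}$ by downward recursion. This extends $\psi$ to $P$, so $\Ext(G,M)=0$.

If $G$ is free, there is a retraction $\rho\colon P\to K$. Choose $z_n,\dots,z_1$ in turn, as follows. Given $z_j$ for $j>k$, consider the points $x$ of type $k$ having these higher coordinates. For each $\gamma<\omega_k$, fewer than $\aleph_k$ of them have their $k$th entry in ${}^{<\omega}\gamma$. So there is $z_k<\omega_k$ of cofinality $\omega$ such that, whenever the $k$th entry of such an $x$ is in ${}^{<\omega}z_k$, every $w_{z',m'}$ occurring in $\rho(x)$ has $z'_k<z_k$.

For the resulting $z$, no $w_{z,m'}$ occurs in any $\rho(x^k_{z,m})$. Let $b_m$ be the component of $\rho(y_{z,m})$ in $\bigoplus_{m'}\Z w_{z,m'}$. Then $w_{z,m}=2b_{m+1}-b_m$, whence
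$$b_0=2^{N+1}b_{N+1}-\sum_{m\le N}2^mw_{z,m}\qquad\text{for all }N.$$
So every $w_{z,N}$ has a non-zero coefficient in $b_0$, which is absurd.
\end{proof}

Write $[z]_m=(\sigma_{z_1}\rest m,\dots,\sigma_{z_n}\rest m)$. Let $Q$ be the set of triples $(t,u,f)$ in which $t<\omega$, $u$ is a finite subset of $Y$ on which $z\mapsto[z]_t$ is one-one, and $f$ is a finite partial function from the points of level $<t$ to $M$. Given $c$, let $Q(c)$ be this set with the following order. We have $(t',u',f')\le(t,u,f)$ if $t'\ge t$, $u'\supseteq u$, $f'\supseteq f$, and, whenever $z\in u$ and $t\le m<t'$, the function $f'$ is defined on all the $x^k_{z,m}$ and satisfies (\ref{sum}). Only the order depends on $c$.

\begin{lemma}\label{amal}
Let $(t,u_i,f_i)$, $i<s$, be elements of $Q$ with the same $t$, where $s<2^n$ and $\bigcup f_i$ is a function. Then for every $c$ they have a common extension $(t',u',f')$ in $Q(c)$. We can take $t'$ as large as we like, and make $u'$ contain any given element of $Y$.
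\end{lemma}

\begin{proof}
First observe that if $D$ is a non-empty set of $n$-tuples, and for each $z\in D$ and each $k$ some member of $D$ differs from $z$ exactly at $k$, then $|D|\ge2^n$. This follows by induction on $n$, since at least two values of the last coordinate occur.

Let $u=\bigcup u_i$ and $m\ge t$. We claim that the equations (\ref{sum}) for $z\in u$ and this $m$ have a simultaneous solution. Equations with different values of $[z]_m$ share no points, so consider the set $D$ of $z\in u$ with a given value. Each $u_i$ contributes at most one element, so $|D|<2^n$. By the observation, every non-empty $D'\subseteq D$ has a member $z$ such that some $x^k_{z,m}$ occurs in no other equation from $D'$. That equation can be solved last, and the claim follows by induction on $|D'|$.

Let $u'$ be $u$ together with the given element, and take $t'\ge t$ so large that $z\mapsto[z]_{t'}$ is one-one on $u'$. Let $f'$ be the union of the $f_i$ and of the solutions just found for $t\le m<t'$.
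\end{proof}

Let $\mathbb P$ be a finite support iteration of length $\omega_{n+1}$. At even stages we use the Cohen poset of finite partial functions from $\omega_n\times\omega_n$ to $2$. At an odd stage $\xi$ we use $Q(\dot c_\xi)$, for some name $\dot c_\xi$. The underlying sets of the iterands lie in the ground model. So we may restrict to the dense set of conditions $p$ whose coordinates are actual elements of these sets.

Associate with $p$ a finite function $\hat p$, with values in a fixed countable set, as follows. For even $\xi\in\operatorname{dom}p$, let $\hat p(\xi,x)=p(\xi)(x)$. For odd $\xi$ with $p(\xi)=(t,u,f)$, let $\hat p(\xi,x)=f(x)$ and $\hat p(\xi,*)=t$. Call a set of conditions \emph{coherent} if the union of their functions $\hat p$ is a function.

\begin{lemma}\label{coh}
(1) Any uncountable indexed family of finite coherent sets has two members with coherent union.

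(2) A coherent set of fewer than $2^n$ conditions has a common extension.
\end{lemma}

\begin{proof}
Part (1) follows from the $\Delta$-system Lemma, since the values lie in a countable set. For (2), go through the finitely many coordinates involved in increasing order. Suppose we have a common extension of the restrictions to $\xi$. It forces the $\xi$th coordinates to have a common extension; this is clear for even $\xi$, and is Lemma \ref{amal} for odd $\xi$. Strengthen it to decide such an extension, and append that extension at $\xi$.
\end{proof}

\begin{proof}[proof of theorem \ref{con}]
By Lemma \ref{coh}, $\mathbb P$ is c.c.c., whatever the names $\dot c_\xi$ are. It has cardinality $\aleph_{n+1}$, and every subset of $\omega_n$ in the extension appears at an intermediate stage. By GCH and the usual bookkeeping, we can choose the names so that every $c$ in the extension is some $c_\xi$. The last sentence of Lemma \ref{amal} gives the dense sets needed for (U). Hence (1) holds, by Lemma \ref{group}.

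\smallskip
\emph{Cardinals $\lambda\le\aleph_n$.} A ladder system or a solvable system on such a $\lambda$ can be coded by a subset of $\omega_n$, so it appears by some even stage. Work in that intermediate model. The rest of the forcing is an iteration of the same form, so Lemma \ref{coh} applies to it. Its first iterand adds a Cohen function $\chi\colon\omega_n\times\omega_n\to2$. Say that a condition \emph{avoids} $i$ if its coordinate for $\chi$ is undefined at all pairs with second entry $i$.

Consider a ladder system on $E\subseteq\lambda$, and suppose that $p$ forces $\dot H$ to uniformize the colouring $c_\delta(i)=\chi(\delta,i)$. For each $\delta\in E$ choose $p_\delta\le p$ deciding a point beyond which $\dot H\circ\eta_\delta$ agrees with $c_\delta$. Then choose $i_\delta<\cf\delta$ beyond this point and avoided by $p_\delta$. By Fodor's Lemma, $i_\delta=i$ and $\eta_\delta(i)=\gamma$ are constant on a stationary set. This set contains $\delta\ne\delta'$ with $\{p_\delta,p_{\delta'}\}$ coherent. Add the values $\chi(\delta,i)=0$ and $\chi(\delta',i)=1$ to both conditions. They remain coherent, so they have a common extension, which forces $\dot H(\gamma)$ to be both $0$ and $1$. This proves (2) for $\lambda\le\aleph_n$.

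Next consider a system of height $h<n$ which is solvable in the final model. Identify its final nodes with ordinals below $\omega_n$, put $c_\zeta(m)=\chi(\zeta,m)$, and suppose that $p$ forces $\dot f$ and the $\dot a_{\zeta,j}$ to solve (\ref{eq}). For each $\zeta$ choose $p_\zeta\le p$ deciding $\dot a_{\zeta,0},\dots,\dot a_{\zeta,r}$, and $N_\zeta<\omega$ avoided by $p_\zeta$. After pruning, the following do not depend on $\zeta$: the number $N=N_\zeta$, the decided values, and the numbers $q_m=q_{\zeta,m}$ and $d^i_{\zeta,m}$ for $m\le N$. Put $\pi_m=\prod_{j<m}q_j$. Multiply (\ref{eq}) by $\pi_m$ and sum over $m\le N$. The first two terms on the right telescope, so there is an integer $b$, independent of $\zeta$, such that $p_\zeta$ forces
\begin{equation}\label{cong}
\sum_{m\le N}\pi_m\Bigl(c_\zeta(m)+\sum_{k=1}^h\dot f(\varphi^k_\zeta(m))\Bigr)\equiv b\pmod{\pi_{N+1}}.
\end{equation}

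By downward induction on $k$, we find for each node $\eta$ of length $k$ a set $D_\eta$ of $2^{h-k}$ final nodes extending $\eta$, and signs $\varepsilon_\eta\colon D_\eta\to\{1,-1\}$, such that $\{p_\zeta:\zeta\in D_\eta\}$ is coherent and
$$\sum_{\zeta\in D_\eta}\varepsilon_\eta(\zeta)\,\varphi^j_\zeta(m)=0\qquad(k<j\le h,\ m\le N)$$
as formal sums. For final $\eta$ take $D_\eta=\{\eta\}$, with sign $1$. Otherwise consider, for $\beta\in E_\eta$, the finite sequence of formal sums
$$v_\beta=\Bigl(\sum_{\zeta\in D_{\eta\conc\beta}}\varepsilon_{\eta\conc\beta}(\zeta)\,\varphi^{k+1}_\zeta(m)\Bigr)_{m\le N}.$$
It involves finitely many elements of $B_{\eta\conc\beta}$. These sets form a continuous chain and have size $<\lambda_\eta$, so by Fodor's Lemma $v_\beta$ is constant on a stationary set. By Lemma \ref{coh}(1), that set contains $\beta\ne\beta'$ for which the conditions indexed by $D_\eta=D_{\eta\conc\beta}\cup D_{\eta\conc\beta'}$ are coherent. Keep the signs on the first half and reverse them on the second.

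Let $D=D_\emptyset$ and $\varepsilon=\varepsilon_\emptyset$. The signs sum to $0$. So by (\ref{cong}), any common extension of the $p_\zeta$ ($\zeta\in D$) forces
$$\sum_{\zeta\in D}\varepsilon(\zeta)\sum_{m\le N}\pi_m\,\chi(\zeta,m)\equiv0\pmod{\pi_{N+1}}.$$
None of these conditions assigns a value $\chi(\zeta,N)$, and changing one such value changes the left side by $\pm\pi_N$. Hence we can assign values to $\chi$ on $D\times(N+1)$, consistently with all these conditions, so that the congruence fails. Add these values to each condition. The result is a coherent set of at most $2^h<2^n$ conditions, contradicting Lemma \ref{coh}(2). So there is no solvable system of height $<n$ on any $\lambda\le\aleph_n$.

\smallskip
\emph{Cardinals $\lambda>\aleph_n$.} We first check that $\diamondsuit_\lambda(E)$ holds in the extension for all regular $\lambda>\aleph_n$ and all stationary $E\subseteq\lambda$. By results of Jensen, $L$ satisfies all these principles, as well as $\diamondsuit^*_\lambda$ for successor $\lambda$. By a result of Kunen, $\diamondsuit^*_\lambda$ implies $\diamondsuit_\lambda(E)$ for every stationary $E$. (See \cite[Chap.\ VI]{EM} and \cite{R}.)

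Identify $\mathbb P$ with a subset of $\lambda$. By the c.c.c., a subset $V$ of $\lambda$ in the extension has a name $\dot V\subseteq\lambda\times\lambda$ such that, for a club of $\delta$, $V\cap\delta$ is computed from $\dot V\cap(\delta\times\delta)$ and the generic filter. Guessing names therefore shows that $\diamondsuit^*_\lambda$, and $\diamondsuit_\lambda(E)$ for $E\in L$, are preserved. The first of these settles $\lambda=\aleph_{n+1}$. The second settles $\lambda>|\mathbb P|$, where every stationary set contains a stationary set from $L$.

Now (2) follows for $\lambda>\aleph_n$: colour each ladder with the opposite of the guess for $H$ along it.

For (3), suppose that there is a solvable system of height $h<n$, and take $h$ least. We have shown that its cardinal $\lambda$ exceeds $\aleph_n$. For $\alpha\in E_\emptyset$, consider the equations (\ref{eq}) for those $\zeta$ with $\zeta(0)=\alpha$, with the term $k=1$ deleted. They have no solution for some choice $(c'_\zeta)$ of left sides. If $h>1$, this is by the minimality of $h$. If $h=1$, note that each of the countably many choices of $a_{\zeta,0},\dots,a_{\zeta,r}$ extends to a solution for at most one $c\colon\omega\to\{0,1\}$. Indeed, the $m$th equation determines first $c(m)$ modulo $q_{\zeta,m}$, and then $a_{\zeta,m+r+1}$.

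By $\diamondsuit_\lambda(E_\emptyset)$ there are functions $g_\alpha\colon B_{\langle\alpha\rangle}\to\Z$ such that every integer-valued function on $\bigcup_\alpha B_{\langle\alpha\rangle}$ extends some $g_\alpha$. Put
$$c_\zeta(m)=c'_\zeta(m)-g_{\zeta(0)}(\varphi^1_\zeta(m)).$$
Take a solution of (\ref{eq}) for these $c_\zeta$, with $f$ extended by $0$ where undefined, and take $\alpha$ with $g_\alpha\subseteq f$. Above $\alpha$ the terms with $k=1$ cancel, and we have a solution for $(c'_\zeta)$. This contradiction proves (3).
\end{proof}

An $\aleph_k$-system has height at most $k$. So by Theorem \ref{ES}, in this model $\aleph_n$ is the least cardinality of a non-free Whitehead group. By Theorem \ref{main}, (A++) holds there for every $\lambda\ge\aleph_n$ satisfying (F), although no ladder system has 2-uniformization.

\end{document}
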